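\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Cset}{\mathbb C}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\pb}{\mathbf p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sig}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
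\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\charr}{char}

\begin{document}
\title[Quantum Schubert cells over noetherian rings]
{Affine separation and catenarity of multiparameter
quantum Schubert cells over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nontrivial multiparameter quantum Schubert cell algebra
over a commutative noetherian ring is catenary if and only if the base
ring is universally catenary. The parameters are arbitrary units. The
lengths of saturated chains are given by one formula, which contains
both Tauvel's height formula and the altitude formula of commutative
algebra. It holds for all iterated Ore extensions by locally finite
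$q$-skew derivations, whose automorphisms need not be diagonal or
triangular. The proof rests on a weakening of normal separation that is
inherited by such Ore extensions and by finite extensions. We also
obtain the strong second layer condition, and the catenarity of Nichols
algebras of diagonal type with finite root systems.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A multiparameter quantum Schubert cell algebra $\UU^w_{-,\pb}$ depends
on a Weyl group element $w$, a parameter $q$, and a 2-cocycle $\pb$ on
the root lattice. Over a field, and for $q$ not a root of unity, Yakimov
\cite{Y} described its prime spectrum and showed that it is normally
separated. He deduced that the algebra is catenary and satisfies
Tauvel's height formula. The algebras have integral forms \cite{Ki,GY},
so they make sense over any commutative ring, with any units as
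parameters. In that setting a single chain of prime ideals can pass from
generic parameters to roots of unity, and from characteristic zero to
positive characteristic.

The model for catenarity theorems of this kind is Gabber's result
\cite{Ga} on enveloping algebras of solvable Lie algebras. Lenagan
\cite{Len} extended it to solvable Lie superalgebras. Bell--Sigurdsson
\cite{BS} and Brown--Goodearl--Lenagan \cite{BGL} treated Ore extensions
of commutative algebras under local finiteness assumptions. Goodearl and
Lenagan \cite{GLen} turned Gabber's argument into a criterion based on
normal separation, which was generalized by Yekutieli and Zhang
\cite{YZ} and applied to quantum matrices by Cauchon \cite{Ca2}. The
closest earlier result is the theorem of Goodearl and Launois \cite{GLa}
that quantum nilpotent algebras are normally separated and catenary;
Tauvel's formula for them is due to Goodearl, Launois, and Lenagan
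\cite{GLL}. Those algebras are iterated Ore extensions of a field, in
which the automorphisms come from a torus, the skew derivations are
locally nilpotent, and the skewing scalars are not roots of unity.

We work over an arbitrary commutative noetherian ring $\kk$ and consider
\[
A=\kk[x_1][x_2;\sig_2,\de_2]\cdots[x_N;\sig_N,\de_N],
\qquad \sig_j\de_j=q_j\de_j\sig_j,\quad q_j\in\kk^*,
\]
assuming only that the $\sig_j$ and $\de_j$ are locally finite. Our main
result is Theorem \ref{t:alt}. If $\kk$ is universally catenary, then
every saturated chain of prime ideals of $A$ from $P_1$ to $P_2$ has
length
\begin{equation}\label{alt}
\hgt(\fp_2/\fp_1)+g(P_1)-g(P_2).
\end{equation}
Here $\fp_i=P_i\cap\kk$, and $g(P_i)$ is the Gelfand--Kirillov dimension
of $(A/P_i)\otimes_\kk\kappa(\fp_i)$ over the residue field
$\kappa(\fp_i)$. Over a field this is catenarity together with Tauvel's
formula in all prime factors. For a commutative polynomial ring it is
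the classical altitude formula. The condition on $\kk$ is the exact one.
In Theorem \ref{t:Schubert} we show, for all symmetrizable Kac--Moody
algebras, all $w\ne1$, and all $q$ and $\pb$, that the quantum Schubert
cell algebra over $\kk$ is catenary if and only if $\kk$ is universally
catenary.

In place of normal separation we use a weaker property, which we call
affine separation. It asks that each nonzero ideal of a prime factor
generate the unit right ideal of the symmetric Martindale quotient ring.
Theorem \ref{t:perm} says that, over an algebraically closed field, this
property passes from any affine noetherian algebra of finite
Gelfand--Kirillov dimension to its finite extensions and to its locally
finite $q$-skew Ore extensions. One may therefore take factor algebras
and finite extensions between the Ore steps. All the resulting algebras
satisfy Jategaonkar's strong second layer condition, over every $\kk$
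(Corollary \ref{c:tower}). When factors are taken between the steps, we
prove catenarity only over a field and for triangular automorphisms
(Theorem \ref{t:triang}). This covers Lenagan's theorem and the Nichols
algebras of diagonal type with finite root systems, and normal
separation can fail in this class (Example \ref{e:normal}). Neither the
$q$-skew relation nor local finiteness can be omitted from the main
theorem, see \S\ref{5.2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Skew derivations, bimodules, and affine separation}

\subsection{}\label{2.1}
Throughout, $\kk$ is a commutative noetherian ring and $\KK$ is a field.
Noetherian means noetherian on both sides. A bimodule is \emph{finite}
if it is finitely generated on each side, and a ring extension
$R\subseteq S$ is finite if $S$ is a finite $R$-bimodule. In an Ore
extension $R[x;\sig,\de]$ of a $\kk$-algebra we have
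$xr=\sig(r)x+\de(r)$, where $\sig$ is an automorphism and both maps are
$\kk$-linear.

\begin{definition}
The pair $(\sig,\de)$, and the extension $R[x;\sig,\de]$, are
\emph{admissible} if $\sig\de=q\de\sig$ for some $q\in\kk^*$, and if
$\sig$ and $\de$ act locally finitely on $R\otimes_\kk\KK$ for every
homomorphism from $\kk$ to a field $\KK$. An \emph{admissible tower} is
an algebra obtained from $\kk$ by finitely many steps, each of which is
an admissible Ore extension, a finite extension, or the passage to a
factor algebra. If all steps are of the first kind, we speak of an
\emph{admissible iterated Ore extension}.
\end{definition}

Both classes consist of noetherian algebras. They are closed under
change of the noetherian base ring and under taking opposite algebras.
We will use the $q$-Leibniz rules
\begin{equation}\label{Leib}
\de^n(rs)=\sum_{i+j=n}\binom ni_{q^{-1}}\sig^j\de^i(r)\,\de^j(s),\qquad
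x^nr=\sum_{i+j=n}\binom ni_{q^{-1}}\sig^j\de^i(r)\,x^j.
\end{equation}
For an admissible pair over a field, every finite subset of $R$ lies in
a finite dimensional subspace $V\ni1$ stable under $\sig$ and $\de$.
Since $(V+\KK x)^n\subseteq\sum_{i\le n}V^nx^i$, we get
\begin{equation}\label{GK}
\GKdim R[x;\sig,\de]\le\GKdim R+1.
\end{equation}

\subsection{}\label{2.2}
A \emph{bond} between two prime noetherian rings is a nonzero finite
bimodule that is torsion free on each side. A finite bimodule over
noetherian rings has a finite series whose factors are bonds between
prime factor rings \cite[Ch.~8]{GW}. Bonded algebras over a field have
the same Gelfand--Kirillov dimension \cite[Lemma 5.3, Corollary 5.4]{KL}.

For a module $M$ over a noetherian $\KK$-algebra $R$ with
$\GKdim R<\infty$, put
\[
d(M)=\max\{\GKdim R/P\mid P\in\Spec R,\ P\supseteq\ann M\}.
\]
The value of $d$ on an extension of two modules is the larger of its
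values on them. Hence, for a finite bimodule over two such algebras,
\begin{equation}\label{sym}
d({}_RM)=d(M_S).
\end{equation}
If $R$ is prime, then $d(M)<\GKdim R$ exactly when $M$ is unfaithful
\cite[Proposition 3.15]{KL}.

\subsection{}\label{2.3}
Let $R$ be a semiprime noetherian ring with Goldie quotient ring $Q(R)$.
An ideal of $R$ is essential if and only if it contains a regular
element, or equivalently lies in no minimal prime. A right module map
from such an ideal to $R$ is left multiplication by a unique element of
$Q(R)$. For a nonempty family $\FF$ of essential ideals, closed under
products, define the subring
\[
R_\FF=\{s\in Q(R)\mid sJ+Js\subseteq R\ \text{for some}\ J\in\FF\}.
\]
The family of all essential ideals gives the symmetric Martindale
quotient ring, which we denote by $\Sigma(R)$. It contains the center of
$Q(R)$.

\begin{definition}
The family $\FF$ is \emph{perfect} if $1\in IR_\FF$ for all $I\in\FF$.
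The ring $R$ is \emph{generically affine} if the family of all its
essential ideals is perfect. A noetherian ring is \emph{affinely
separated} if all its prime factors are generically affine.
\end{definition}

The first notion is a two-sided variant of that of a perfect
localization \cite[Ch.~XI]{St}. Normal separation implies affine
separation. Indeed, under normal separation each nonzero ideal of a
prime factor $B$ contains a nonzero normal element $u$, and
$u^{-1}\in\Sigma(B)$.

If $\FF$ is perfect, then $R_\FF$ is a flat left $R$-module. For if
$\fa$ is a right ideal, an element of the kernel of
$\fa\otimes_RR_\FF\to R_\FF$ is killed on the right by some $J\in\FF$,
and $JR_\FF=R_\FF$.

\begin{lemma}\label{l:semiprime}
A semiprime noetherian ring $R$ is generically affine if $R/P$ is so for
every minimal prime $P$.
\end{lemma}
\begin{proof}
Let $R'=\prod_PR/P\subseteq Q(R)$ and $\fc=\sum_P\ann P$. Then $\fc$ is
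an essential ideal of both $R$ and $R'$. If $J$ is an essential ideal of
either ring, then $J'=\fc J\fc\subseteq J$ is an essential ideal of
both, and $sJ+Js\subseteq R'$ implies $sJ'+J's\subseteq\fc$. Hence
$\Sigma(R)=\Sigma(R')=\prod_P\Sigma(R/P)$, and the assertion follows.
\end{proof}

\begin{lemma}\label{l:fibers}
Let $A$ be a noetherian $\kk$-algebra. If $A\otimes_\kk\KK$ is noetherian
and affinely separated for all algebraically closed fields $\KK$ over
$\kk$, then $A$ is affinely separated.
\end{lemma}
\begin{proof}
Let $B$ be a prime factor of $A$ and $C$ the center of $Q(B)$. Inside an
algebraic closure of $C$, let $\KK$ be the algebraic closure of the
field generated by the image of $\kk$, and put $C'=C[\KK]$. The ring
$Q'=Q(B)\otimes_CC'$ is simple. Its subring $B'=B\KK$ is a factor of
$A\otimes_\kk\KK$, and $Q'$ is the localization of $B'$ at the regular
elements of $B$. So $Q'$ is noetherian. It is a union of artinian
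subrings, so its regular elements are units. Therefore $B'$ is prime,
$Q'=Q(B')$, and each nonzero ideal of $B'$ meets $B$ nontrivially.

For a nonzero ideal $I$ of $B$ we can thus write $1=\sum a_is_i$ with
$a_i\in I$ and $s_iJ+Js_i\subseteq B'$, where $J$ is a nonzero ideal of
$B$. Since $J$ is finitely generated, $s_iJ+Js_i\subseteq\sum_lBc_l$ for
finitely many $c_l\in\KK$. A $C$-linear retraction $C'\to C$ induces a
$Q(B)$-bimodule retraction $\pi\colon Q'\to Q(B)$. The elements
$\pi(c_l)$ are central, so $\pi(s_i)\in\Sigma(B)$, and
$1=\sum a_i\pi(s_i)$.
\end{proof}

A noetherian ring satisfies the left \emph{strong second layer
condition} if, over each prime factor, a finitely generated left module
with an unfaithful essential submodule is itself unfaithful; see
\cite[Ch.~12]{GW}.

\begin{lemma}\label{l:slc}
Affine separation implies the left strong second layer condition.
\end{lemma}
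\begin{proof}
Let $M$ be such a module over a prime factor $B$. Let $U$ be its largest
unfaithful submodule, which is essential, and let $I=\ann U$. Write
$1=\sum a_is_i$ with $a_i\in I$ and $s_iJ+Js_i\subseteq B$, where $J\ne0$
is an ideal. Suppose that $m=\sum j_km_k\in JM\cap U$, and put
$m_i'=\sum_k(s_ij_k)m_k$. Then $Jm_i'\subseteq Bm\subseteq U$, so
$m_i'\in U$ and $m=\sum a_im_i'=0$. Thus $JM\cap U=0$, and $JM=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Affine separation of finite extensions and Ore extensions}

\subsection{}\label{3.1}
In this section $\KK$ is algebraically closed. Our aim is the following
permanence theorem.

\begin{theorem}\label{t:perm}
Let $R$ be an affine noetherian $\KK$-algebra of finite
Gelfand--Kirillov dimension, and assume that $R$ is affinely separated.
Then the following algebras have the same properties:

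(a) every finite extension of $R$;

(b) every admissible Ore extension $R[x;\sig,\de]$.
\end{theorem}

Only affine separation needs proof, in view of \eqref{GK} and
\cite[Proposition 5.5]{KL}. Part (a) is proved in \S\ref{3.2}. Part (b)
is proved in \S\ref{3.7}, after preparations in
\S\S\ref{3.3}--\ref{3.6}. Applying the theorem and Lemmas
\ref{l:fibers} and \ref{l:slc} to a tower and to its opposite, we get:

\begin{corollary}\label{c:tower}
Every admissible tower over a commutative noetherian ring is affinely
separated and satisfies the strong second layer condition on both sides.
\end{corollary}

\subsection{}\label{3.2}
We begin with finite extensions.

\begin{proof}[Proof of Theorem \ref{t:perm} (a)]
We may assume that the finite extension $S\supseteq R$ is prime, and we
must show that it is generically affine. Put $n=\GKdim S$. Call an ideal
$J$ of $R$ \emph{large} if $d(R/J)<n$, and a right $R$-module
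\emph{small} if each of its elements is killed by a large ideal. Call a
right $R$-module $E$ \emph{local} if $\Ext^i_R(R/J,E)=0$ for all
$i\ge0$ and all large $J$. A small module $X$ has a resolution by direct
sums of such modules $R/J$, so $\Ext_R^*(X,E)=0$ when $E$ is local.

Let $(T_0,T)$ be either $(S,Q(S))$, or $(R/\fp,\Sigma(R/\fp))$ for a
prime $\fp$ that is not large. We claim that every right $T$-module is
local. If $J$ is large, $\Tor_i^R(R/J,T_0)$ is a finite
$(R,T_0)$-bimodule killed on the left by $J$. By \eqref{sym} it is
killed on the right by a nonzero ideal $I$ of $T_0$. Since $T$ is left
flat over $T_0$ and $IT=T$, we obtain $\Tor_*^R(R/J,T)=0$. Thus a free
resolution of $R/J$ becomes contractible after tensoring with $T$, which
proves the claim.

Take an affiliated series $0=S_0\subset\dots\subset S_m=S$ of the right
$R$-module $S$, with affiliated primes $\fp_i$. Each $S_i$ is the left
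annihilator of an ideal of $R$, and $F_i=S_i/S_{i-1}$ is a torsion free
right $R/\fp_i$-module \cite[Ch.~8]{GW}. The left $S$-module $S/S_{i-1}$
embeds in a product of copies of $S$. So $F_i$ is faithful over $S$, and
$\fp_i$ is not large by \eqref{sym}. The module
\[
E_i'=F_i\otimes_{R/\fp_i}\Sigma(R/\fp_i)
\]
is therefore local, and it contains $F_i$. The quotient
$\Sigma(R/\fp_i)/(R/\fp_i)$ is a directed union of finite unfaithful
bimodules. Hence $E_i'/F_i$ is small and, by \eqref{sym}, each of its
elements is killed on the left by a nonzero ideal of $S$.

By induction on $i$ we construct local modules $E_i\supseteq S_i$, with
$E_0=0$, and exact sequences $0\to E_{i-1}\to E_i\to E_i'\to0$ extending
$0\to S_{i-1}\to S_i\to F_i\to0$. To do so, push out the latter along
$S_{i-1}\to E_{i-1}$ and use the isomorphism
$\Ext^1_R(E_i',E_{i-1})\cong\Ext^1_R(F_i,E_{i-1})$. Since $E_i/S_i$ is
small, every map from $S_i$ to a local module extends uniquely to $E_i$.
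So the left action of $S$ extends to all these sequences, and
$S\subseteq Q(S)$ extends to an $(S,R)$-bimodule map
$\rho\colon E_m\to Q(S)$.

If $s\in\rho(E_m)$, then $J's\subseteq S$ for a nonzero ideal $J'$ of
$S$, and $sJS\subseteq S$ for a large ideal $J$ of $R$. By \eqref{sym}
applied to $S/JS$, the right ideal $JS$ contains a nonzero ideal. Thus
$\rho(E_m)\subseteq\Sigma(S)$. Finally, let $I$ be a nonzero ideal of
$S$. By \eqref{sym}, $F_i/IF_i$ is unfaithful over $R/\fp_i$, so
$IE_i'=E_i'$ for all $i$. Hence $IE_m=E_m$ and $1\in I\Sigma(S)$.
\end{proof}

We also need a partial converse.

\begin{lemma}\label{l:fixed}
Let $R$ be as in Theorem \ref{t:perm}, and let $\tau$ be a diagonalizable
automorphism of $R$ with finitely many eigenvalues. Then $R$ is finite
over the fixed algebra $C$, and $C$ satisfies the hypotheses of Theorem
\ref{t:perm}.
\end{lemma}
\begin{proof}
A left or right $C$-submodule of an eigenspace is the intersection of
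that eigenspace with the one-sided ideal it generates. So $C$ is
noetherian and $R$ is finite over $C$. Let $\pi\colon R\to C$ be the
projection. As in \cite{MS}, write $R=\sum y_iC$ with $y_1=1$, and
$r_jy_i=\sum y_lc_{ijl}$ for algebra generators $r_j$ of $R$. The
subalgebra $C'$ generated by the $c_{ijl}$ and the $\pi(y_i)$ satisfies
$R=\sum y_iC'$. Hence $C=\pi(R)=C'$ is affine.

Let $\fp\in\Spec C$, $\ol C=C/\fp$, and $n=\GKdim\ol C$. Factor out the
largest $\tau$-stable ideal $L$ of $R$ with $L\cap C\subseteq\fp$. Then
$R$ is $\tau$-prime, so it is semiprime and its minimal primes are
conjugate. The bimodule ${}_C(R/\fp R)_R$ has annihilators $\fp$ and
$0$. By \eqref{sym}, $d(R)=n$, and an ideal $J$ of $R$ is essential
exactly when $d(R/J)<n$.

Let $I\supsetneq\fp$ be an ideal of $C$. By \eqref{sym}, $IR$ contains an
essential ideal of $R$. Lemma \ref{l:semiprime} gives $1=\sum a_is_i$
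with $a_i\in I$ and $s_iJ+Js_i\subseteq R$, where $J$ is essential. The
ideal $J_0=J\cap C$ has $d(C/J_0)<n$. Consider the right $C$-linear maps
$J_0\to\ol C$ given by $j\mapsto\pi(s_ij)+\fp$. They vanish on $J_0\fp$.
The bimodule $(J_0\cap\fp)/J_0\fp$ is killed on the left by $J_0$, so its
right annihilator is not contained in $\fp$. Hence the maps vanish on
$J_0\cap\fp$, and they are given by elements $\ol s_i\in Q(\ol C)$. For
$j\in J_0$ we have $j\ol s_i=\pi(js_i)+\fp$. So
$\ol s_i\in\Sigma(\ol C)$, and $1=\sum a_i\ol s_i$.
\end{proof}

\subsection{}\label{3.3}
Next we compare prime ideals with invariant ideals. The next two proofs
are versions of the minimal length argument that produces central
elements in stratification theory, cf.\ \cite{G2,Lo}.

Let an abelian group $G$ act locally finitely by automorphisms on a
noetherian $\KK$-algebra $B$, and assume that $B$ is $G$-prime. Then $B$
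is semiprime, and the family $\FF$ of nonzero $G$-stable ideals consists
of essential ideals. For $a\in B$ let $W$ be the span of $Ga$. Choose a
basis $w_1,\dots,w_m$ of $W$ such that
$gw_k\in\chi_k(g)w_k+\sum_{i<k}\KK w_i$ for characters $\chi_k$ of $G$.
The space $\Hom_\KK(W,Q(B))$ is a $Q(B)$-bimodule on which $G$ acts by
conjugation, and the inclusion $u$ of $W$ is a fixed point. For a
subspace $\MM$ let $\MM_k$ be the set of its elements that vanish on
$w_1,\dots,w_{k-1}$. If $\MM$ is $G$-stable, so are $\MM_k$ and the set
of values $\MM_k(w_k)$.

\begin{lemma}\label{l:up}
If $B$ is generically affine, then $\FF$ is perfect.
\end{lemma}
\begin{proof}
Let $I\in\FF$. Write $1=\sum a_is_i$ with $a_i\in I$ and
$s_i\fa+\fa s_i\subseteq B$ for an essential ideal $\fa$. Take
$0\ne a\in\fa$, put $\MM=BuB$, and let $k$ be maximal with $\MM_k\ne0$.
Evaluation at $w_k$ is a bimodule isomorphism from $\MM_k$ onto some
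$J\in\FF$. A bimodule map $J\to B$ is multiplication by a central
element of $Q(B)$. So there is a linear map $\gamma$ from $W$ to the
center of $Q(B)$ such that $f(w)=\gamma(w)f(w_k)$ for all $f\in\MM_k$.
We have $\gamma(w_k)=1$, and conjugating $f$ by $g$ shows that
$\gamma(gw)=\chi_k(g)\,g(\gamma(w))$.

Since $\gamma(a)J=\MM_k(a)\subseteq\fa$, all $s_i\gamma(a)$ lie in
$B_\FF$. Hence $\gamma(a)\in IB_\FF$. The space $IB_\FF$ is $G$-stable,
so it contains $\gamma(W)$, and in particular $1$.
\end{proof}

\begin{lemma}\label{l:down}
If $\FF$ is perfect and $P\in\Spec B$ contains no member of $\FF$, then
$B/P$ is generically affine.
\end{lemma}
\begin{proof}
Put $\Lambda=B_\FF$. For $a\in B$ let $\MM=Bu\Lambda$. Each $\MM_k(w_k)$
is a $G$-stable $(B,\Lambda)$-subbimodule of $\Lambda$. If it is nonzero,
it contains a member of $\FF$, and so it equals $\Lambda$. Let $E$ be
the set of those $k$ for which this happens. By triangularity,
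$f\mapsto(f(w_k))_{k\in E}$ is a bimodule isomorphism
$\MM\to\Lambda^E$. Thus $\MM$ has a right $\Lambda$-basis whose elements
commute with $B$. Evaluating at $a$, we see that $Ba\Lambda$ is generated
by central elements of $\Lambda$. The same follows for $I\Lambda$, where
$I$ is any ideal of $B$.

In particular $P\Lambda$ is an ideal of $\Lambda$. If
$b\in P\Lambda\cap B$, then $bJ\subseteq P$ for some $J\in\FF$, so
$P\Lambda\cap B=P$. Let $\ol B=B/P$. If $s\in\Lambda$ and $sJ\subseteq B$
with $J\in\FF$, then $s(J\cap P)\subseteq P$, and $s$ induces a map
$\ol J\to\ol B$. This defines a ring homomorphism
$\Lambda\to\Sigma(\ol B)$ extending $B\to\ol B$. Its kernel is
$P\Lambda$, because $J\Lambda=\Lambda$. For an ideal $I\supsetneq P$ we
can choose a central element $c\in I\Lambda\setminus P\Lambda$. Its image
is a nonzero central element of $Q(\ol B)$, hence a unit of
$\Sigma(\ol B)$. Therefore $1\in\ol I\,\Sigma(\ol B)$.
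\end{proof}

When $G$ is generated by $\sig$, we write $B_\sig$ for $B_\FF$, and we
call $B$ \emph{$\sig$-affine} if $\FF$ is perfect.

\subsection{}\label{3.4}
Let $S=R[x;\sig,\de]$ be as in Theorem \ref{t:perm} (b). Setting
$\sig(x)=qx$ extends $\sig$ to a locally finite automorphism of $S$. Fix
$P\in\Spec S$ and put
\[
P_0=\bigcap_{n\in\Zset}\sig^n(P),\qquad B=S/P_0.
\]
The ring $B$ is $\sig$-prime. By Lemma \ref{l:down}, $S/P$ is generically
affine as soon as $B$ is $\sig$-affine. The ideal $P_0\cap R$ is stable
under $\sig$ and $\de$, and we factor it out. From now on, then,
$P_0\cap R=0$ and $R$ is $(\sig,\de)$-prime. The next two lemmas are of
a standard kind, cf.\ \cite{G1,GLet}.

\begin{lemma}\label{l:sprime}
If $q$ is not a root of unity, or if $q=1$ and $\charr\KK=0$, then $R$
is $\sig$-prime.
\end{lemma}
\begin{proof}
Let $\fn$ be the prime radical, with $\fn^m=0$. For $a_i\in\fn$, rule
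\eqref{Leib} shows that $0=\de^m(a_1\cdots a_m)$ is congruent modulo
$\fn$ to a nonzero multiple of $\prod_i\sig^{m-i}\de(a_i)$. Hence the
ideal $\fn+\de(\fn)$ is nilpotent. So $\fn$ is $\de$-stable, and
$\fn=0$. Let $I$ be a $\sig$-ideal, $a\in\ann I$, and $b\in I$. Then
$\de(a)b=-\sig(a)\de(b)\in I\cap\ann I=0$. Thus $\ann I$ and
$\ann(\ann I)$ are $(\sig,\de)$-ideals with zero product, and one of
them vanishes.
\end{proof}

Suppose that $R$ is $\sig$-prime. Then $Q(R)$ has no proper nonzero
$\sig$-ideals, and $\wh S=Q(R)[x;\sig,\de]$ is the Ore localization of
$S$ at the regular elements of $R$.

\begin{lemma}\label{l:monic}
Assume that $R$ is $\sig$-prime.

(a) Let $L$ be a nonzero $\sig$-ideal of $S$, and $n$ the least degree of
a nonzero element of $L$. The ideal $L\wh S$ is generated by a monic
polynomial $f=f_L$ of degree $n$, with $\sig(f)=q^nf$ and
$fr=\sig^n(r)f$ for all $r\in Q(R)$. The elements of $L$ of degree at
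most $n$ form the set $\fl f=f\fl$ for a nonzero $\sig$-ideal
$\fl=\fl_L$ of $R$. Moreover
\begin{equation}\label{stab}
xlf-\sig(l)fx\in\fl f\quad\text{for all}\ l\in\fl,
\end{equation}
so $\fl fS=S\fl f$ is a $\sig$-ideal of $S$.

(b) If $P_0\ne0$, then $Q(B)=\wh S/P_0\wh S$, and every nonzero
$\sig$-ideal of $B$ meets $R$ nontrivially.
\end{lemma}
\begin{proof}
(a) The least degree in $L\wh S$ is also $n$. The coefficients of $x^n$
in its elements of degree at most $n$ form a nonzero $\sig$-ideal of
$Q(R)$, which gives $f$. Each remaining assertion follows by comparing
leading terms and using the minimality of $n$.

(b) The kernel of $B\to\wh S/P_0\wh S$ is a $\sig$-ideal that contains no
regular element, so it is zero. The ring $\wh S/P_0\wh S$ is finite over
$Q(R)$, hence artinian, so it equals $Q(B)$. A nonzero $\sig$-ideal of
$B$ generates the unit ideal in this localization. Therefore it contains
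a regular element of $R$.
\end{proof}

If $P_0=0$, part (a) shows that $f_L^{-1}\in S_\sig$ for all $L$.

\subsection{}\label{3.5}
We first treat generic values of $q$.

\begin{proposition}\label{p:generic}
If $q$ is not a root of unity, then $B$ is $\sig$-affine.
\end{proposition}
\begin{proof}
Let $I$ be a nonzero $\sig$-ideal of $B$. Put $\fc=I\cap R$ if
$P_0\ne0$, and $\fc=\fl_I$ if $P_0=0$. By Lemmas \ref{l:sprime},
\ref{l:semiprime}, and \ref{l:up}, there is a nonzero $\sig$-ideal $\fa$
of $R$ and an expression
\[
1=\sum a_is_i,\qquad a_i\in\fc,\quad s_i\fa+\fa s_i\subseteq R.
\]

\emph{Step 1. There is a nonzero $\sig$-ideal $L$ of $S$ with
$\fl_L\subseteq\fa$.}
On a finite dimensional stable subspace, $\de$ is conjugate to $q\de$.
So $\de$ is locally nilpotent. We use a form of Cauchon's homomorphism
\cite{Ca}. Define $\psi\colon S\to R[X^{\pm1};\sig]$ by
\[
\psi(x)=X,\qquad\psi(r)=\sum_{i\ge0}c_iX^{-i}\de^i(r),\qquad
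c_i=\prod_{k=1}^i(1-q^{-k})^{-1}.
\]
It is multiplicative on $R$ by \eqref{Leib}, and it respects the Ore
relation because $(1-q^{-i})c_i=c_{i-1}$. It commutes with $\sig$, where
$\sig(X)=qX$, and it preserves leading coefficients. Induction on the
least $i$ with $\de^i(r)=0$ shows that $rX^m\in\psi(S)$ for $m\gg0$. So
$L=\psi^{-1}(\fa[X^{\pm1};\sig])$ has the required properties. Write
$\fl=\fl_L$ and $n=\deg f_L$.

If every nonzero $\sig$-ideal of $S$ meets $R$ nontrivially, then
$P_0=0$, $\fc\subseteq I$, and $\fl S=S\fl$. Hence $s_i\in S_\sig$, and we
are done. We therefore assume that some $f_{L'}$ has degree $m>0$.

\emph{Step 2. The derivation is inner.}
Comparing the coefficients of $x^{m-1}$ in $f_{L'}r=\sig^m(r)f_{L'}$ and
in $\sig(f_{L'})=q^mf_{L'}$, we find $\xi\in Q(R)$ with
\[
\de(r)=\xi r-\sig(r)\xi,\qquad\sig(\xi)=q\xi.
\]
Put $z=x-\xi$, so that $\wh S=Q(R)[z;\sig]$ and $\sig(z)=qz$. Let
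$f=\sum_{i\le k}g_iz^i$ be any of the monic polynomials of Lemma
\ref{l:monic} (a), of degree $k$. Then $g_i\sig^i(r)=\sig^k(r)g_i$ and
$\sig(g_i)=q^{k-i}g_i$. So a nonzero $g_i$ is a unit, and taking $r=g_i$
gives $q^{(k-i)^2}=1$. Hence $f=z^k$. Now \eqref{stab} for $L$ reads
\begin{equation}\label{xi}
\xi l-q^n\sig(l)\xi\in\fl\quad\text{for all}\ l\in\fl.
\end{equation}

\emph{Step 3. The case $P_0\ne0$.}
The ring $Q(B)=\wh S/P_0\wh S$ is semisimple, so $f_{P_0}=z$. Thus $B$ is
the subalgebra of $Q(R)$ generated by $R$ and $\xi$. By \eqref{xi},
$\fl B=B\fl$ is a $\sig$-ideal. Hence $s_i\in B_\sig$ and
$1\in IB_\sig$.

\emph{Step 4. The case $P_0=0$.}
Let $f_I=z^k$. Then $a_iz^k\in I$ and $z^{-k}\in S_\sig$. The ideal
$z^n\fl S=S\fl z^n$ shows that $s_iz^{-n}\in S_\sig$. Therefore
\[
z^{-n}=\sum(a_iz^k)\,z^{-k}\,(s_iz^{-n})\in IS_\sig.
\]
The set $IS_\sig$ is stable under multiplication by $x$ on both sides,
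and
\[
xz^{-j}-q^jz^{-j}x=(1-q^j)z^{1-j}.
\]
Taking $j=n,n-1,\dots,1$, we obtain $1\in IS_\sig$.
\end{proof}

\subsection{}\label{3.6}
In this subsection $q=1$, and $\FF$ is the family of nonzero
$(\sig,\de)$-ideals of $R$.

\begin{lemma}\label{l:one}
If $R$ is $\sig$-prime and $\FF$ is perfect, then $B$ is $\sig$-affine.
\end{lemma}
\begin{proof}
For $J\in\FF$ we have $JB=BJ$, so $R_\FF\subseteq B_\sig$. Let $I$ be a
nonzero $\sig$-ideal of $B$. If $P_0\ne0$, then $I\cap R\in\FF$, and we
are done. If $P_0=0$, let $f=f_I$. Since $\sig(f)=f$, the element
$xf-fx$ of $I\wh S$ has smaller degree than $f$, so it vanishes. Then
\eqref{stab} says that $\fl_I\in\FF$. Write $1=\sum a_is_i$ with
$a_i\in\fl_I$ and $s_i\in R_\FF$. We get
$1=\sum(a_if)f^{-1}s_i\in IS_\sig$.
\end{proof}

Let $\Gamma$ be the group of affine maps $y\mapsto\lambda y+\mu$ of
$\KK$. To such a map attach the common generalized eigenspace of $\sig$
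and $\de$ in $R$ with eigenvalues $\lambda$ and $\mu$. Multiplication
intertwines $\sig\otimes\sig$ with $\sig$, and
$\sig\otimes\de+\de\otimes1$ with $\de$. So these spaces form a
$\Gamma$-grading of $R$. The word homogeneous will refer to this grading.

\begin{lemma}\label{l:exp}
Assume that $\charr\KK=0$, and let $I\in\FF$. Suppose that
$1=\sum a_is_i$ with $a_i\in I$ and $s_i\fa+\fa s_i\subseteq R$, where
$\fa$ is a $\sig$-ideal containing a nonzero homogeneous element. Then
$1\in IR_\FF$.
\end{lemma}
\begin{proof}
Consider the skew power series ring $R[[t]]$ with $rt=t\sig(r)$. Let
$\sig$ and $\de$ act on the coefficients $r_i$ of $\sum t^ir_i$, and let
$D=d/dt$. By \eqref{Leib}, $\Theta=\sum_it^i\de^i/i!$ is a ring
automorphism. It commutes with $\sig$, and $(D-\de)\Theta=\Theta D$. Hence
\[
L=\Theta(\fa[[t]])\cap R[t]
\]
is a $\sig$-ideal of $R[t]$ stable under $D-\de$. The constant terms of
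its elements lie in $\fa$. If $0\ne a\in\fa$ is killed by a power of
$\de-\mu$, then $\Theta(e^{-\mu t}a)=\sum_it^i(\de-\mu)^i(a)/i!$ is a
nonzero element of $L$.

Apply Lemma \ref{l:monic} (a) to $L\subseteq R[t;\sig^{-1}]$. We get a
monic $f=\sum_{i\le n}t^ic_i$ with $\sig(c_i)=c_i$ and $rf=f\sig^n(r)$,
and a nonzero $\sig$-ideal $\fl$ such that $f\fl$ is the set of elements
of $L$ of degree at most $n$. For $l\in\fl$,
\[
(\de-D)(fl)=f\de(l)+\big((\de-D)f\big)l\in L,
\]
and the second summand has degree less than $n$. It follows that
$\fl\in\FF$ and $(\de-D)f=0$. In particular $\de^n(c_0)=n!$.

We have $c_0\fl=\fl c_0\subseteq\fa$ and $s_ic_0=c_0\sig^n(s_i)$, so
$s_ic_0\in R_\FF$. Thus $c_0=\sum a_i(s_ic_0)\in IR_\FF$. By the Leibniz
rule, $R_\FF$ and $IR_\FF$ are $\de$-stable. Hence $n!\in IR_\FF$.
\end{proof}

\begin{lemma}\label{l:growth}
Assume that $\charr\KK=0$, or that $\sig$ and $\de$ are diagonalizable.
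If $\sig$ has infinitely many eigenvalues on $R$, then every nonzero
$\sig$-ideal of $R$ contains a nonzero homogeneous element.
\end{lemma}
\begin{proof}
Let $\sig=\sig_s\sig_u$ be the Jordan decomposition. We first check that
$R$ is graded-prime. In the diagonalizable case the graded ideals are
the $(\sig,\de)$-ideals, so this is clear. In characteristic zero $R$ is
$\sig$-prime. A positive power of $\sig_u$ fixes all minimal primes, and
$\sig_u$ is locally a polynomial in that power, so $\sig_u$ fixes them
too. Thus $\sig_s$ permutes them transitively, and nonzero graded ideals
are essential. In both cases a nonzero graded ideal has zero left and
right annihilators.

Choose a nonzero homogeneous $a$ whose right annihilator is maximal among
those of nonzero homogeneous elements. Let $E$ be the set of homogeneous
$r$ with $ara\ne0$. For $r\in E$, the elements $ara$ and $a$ have the
same right annihilator. So $rar'\in E$ for $r,r'\in E$, and every product
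of elements of $aE$ is nonzero.

Write $RaR=\sum Rau_i=\sum v_jaR$ with finitely many homogeneous $u_i$
and $v_j$. For each nonzero homogeneous $h$, some $u_ihv_j$ lies in $E$.
Hence the degrees of the elements of $aE$ have infinitely many linear
parts. These lie in a finitely generated subgroup of $\KK^*$, because $R$
is affine. So one such degree $\gamma$ has a linear part $\lambda$ that
is not a root of unity. Let $c\in\KK$ be the fixed point of $\gamma$.

We claim that the degree $\gamma'$ of any element of $aE$ fixes $c$.
Suppose not. The field generated by the coefficients of $\gamma$ and
$\gamma'$ has an absolute value with $|\lambda|<1$
\cite[Lemma 4.1]{Ti}. For large $m$, the maps $\gamma^m$ and
$\gamma'\gamma^m$ send the ball of radius $2|\gamma'(c)-c|$ about $c$ to
disjoint subsets of itself. The $2^k$ words of length $k$ in these two
maps are therefore distinct. The corresponding products in $R$ are
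nonzero and have distinct degrees, contrary to $\GKdim R<\infty$.

A nonzero $\sig$-ideal $\fa$ is $\sig_s$-stable and satisfies
$a\fa a\ne0$. Take a $\sig_s$-eigenvector $h\in\fa$ with $aha\ne0$. An
affine map that fixes $c$ is determined by its linear part, so only one
homogeneous component of $h$ lies in $E$. Thus $aha$ is homogeneous.
\end{proof}

\subsection{}\label{3.7}
We can now combine the cases.

\begin{proof}[Proof of Theorem \ref{t:perm} (b)]
If $q$ is not a root of unity, Proposition \ref{p:generic} applies.
Suppose that $q$ has finite order $\ell$. By \eqref{Leib}, $S$ is a
finite extension of $R[x^\ell;\sig^\ell,\de^\ell]$, so by part (a) we may
assume that $q=1$. If $\charr\KK=p>0$, we may in the same way replace $x$
by $x^{p^m}$. Since $R$ is affine, for large $m$ this makes $\sig$ and
$\de$ diagonalizable, and we assume that they are.

Fix $P\in\Spec S$ and make the reduction of \S\ref{3.4}. In the first two
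cases below we verify the hypotheses of Lemma \ref{l:one}.

\emph{Case 1: $\sig$ is unipotent.} Let $\charr\KK=0$. The
$\Gamma$-grading is then a grading by the additive group of $\KK$, so
$\Hom(\KK,\KK^*)$ acts on $R$ by automorphisms. This group and $\sig$
generate an abelian group $G$ that acts locally finitely. Every member of
$\FF$ is $G$-stable, and every $G$-stable ideal is a graded
$\sig$-ideal. By Lemmas \ref{l:sprime}, \ref{l:semiprime}, \ref{l:up},
and \ref{l:exp}, the family $\FF$ is perfect.

Let $\charr\KK=p$. Then $\sig=1$. For some monic additive polynomial $h$,
the derivation $h(\de)$ kills a generating set of $R$, so it is zero.
Thus $S$ is finite over the ordinary polynomial ring $R[h(x)]$, and by
part (a) we may assume that $\de=0$. Then $R$ is prime, and $\FF$ is
perfect by hypothesis. Unipotence passes to factor algebras, so the
theorem is now proved for all commuting pairs with $\sig$ unipotent.

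\emph{Case 2: $\sig$ has infinitely many eigenvalues.} In characteristic
zero, $R$ is $\sig$-affine by Lemmas \ref{l:sprime}, \ref{l:semiprime},
and \ref{l:up}. So $\FF$ is perfect by Lemmas \ref{l:growth} and
\ref{l:exp}. In characteristic $p$, Lemma \ref{l:growth} shows that every
nonzero $\sig$-ideal contains a member of $\FF$. So $R$ is $\sig$-prime
and $R_\FF=R_\sig$, and $\FF$ is perfect by Lemmas \ref{l:semiprime} and
\ref{l:up}.

\emph{Case 3: $\sig$ has finitely many eigenvalues.} Let $C$ be the fixed
algebra of $\sig_s$. It is stable under $\sig$ and $\de$, and $\sig$ is
unipotent on it. By Lemma \ref{l:fixed} and Case 1, $C[x;\sig,\de]$ is
affinely separated. The algebra $S$ is a finite extension of it, so part
(a) finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The altitude formula and catenarity}

\subsection{}\label{4.1}
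Fields are arbitrary again. For a prime ideal $P$ of a $\kk$-algebra $A$,
with contraction $\fp$ to $\kk$, recall the notation
\[
g(P)=\GKdim_{\kappa(\fp)}\big((A/P)\otimes_\kk\kappa(\fp)\big).
\]

\begin{theorem}\label{t:alt}
Let $A$ be an admissible iterated Ore extension of a commutative
noetherian ring $\kk$.

(a) Assume that $\kk$ is universally catenary. Let $P_1\subseteq P_2$ be
prime ideals of $A$, and $\fp_i=P_i\cap\kk$. Then every saturated chain
of prime ideals from $P_1$ to $P_2$ has length
\[
\hgt(\fp_2/\fp_1)+g(P_1)-g(P_2).
\]
In particular, $A$ is catenary.

(b) The polynomial ring $A[t]$ is catenary if and only if $\kk$ is
universally catenary.
\end{theorem}

\begin{theorem}\label{t:triang}
Let $A_0=\KK$, and for $1\le j\le N$ let $A_j$ be a factor algebra of an
admissible Ore extension $A_{j-1}[x_j;\sig_j,\de_j]$. Assume that
\[
\sig_j(x_i)\in\KK^*x_i+\KK\langle x_1,\dots,x_{i-1}\rangle
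\quad\text{for all}\ i<j.
\]
Then in $A=A_N$ every saturated chain of prime ideals from $P_1$ to $P_2$
has length $\GKdim A/P_1-\GKdim A/P_2$.
\end{theorem}

Both theorems rest on a catenarity criterion given in \S\ref{4.2}, where
we also prove Theorem \ref{t:triang}. The proof of Theorem \ref{t:alt}
occupies \S\S\ref{4.3}--\ref{4.4}.

\subsection{}\label{4.2}
Let $A$ be a noetherian ring. Let $\partial$ assign an integer to each
nonzero finitely generated left or right module, with
$\partial(0)=-\infty$. A module is \emph{$n$-pure} if all its nonzero
finitely generated submodules have dimension $n$. Consider the following
conditions.

(D1) $\partial(M)=\max\{\partial(M'),\partial(M/M')\}$ for
$M'\subseteq M$, and $\partial(A/P_2)<\partial(A/P_1)$ for primes
$P_1\subsetneq P_2$.

(D2) If $M$ is a finitely generated submodule of an $n$-pure module $E$,
then there is a largest finitely generated $\wt M$ with
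$M\subseteq\wt M\subseteq E$ and $\partial(\wt M/M)\le n-2$.

(D3) For ideals $I\subseteq I'$, the left and right dimensions of $I'/I$
agree.

Condition (D2) is Gabber's maximality principle. If $A$ is
Auslander--Gorenstein and $j(M)=\inf\{i\mid\Ext^i_A(M,A)\ne0\}$ is the
grade, then $\partial=-j$ satisfies (D1) and (D2); see \cite[\S1]{Bj} and
\cite[\S4]{Lev}. Part (b) of the next proposition is the criterion of
\cite[Theorem 1.6]{GLen} and \cite[Theorem 2.23]{YZ}, with affine
separation in place of normal separation. We call primes
$P_1\subsetneq P_2$ \emph{adjacent} if no prime lies strictly between
them.

\begin{proposition}\label{p:crit}
Assume (D1)--(D3).

(a) If all nonzero right ideals of a factor ring $C$ of $A$ have
dimension at least $m$, then $\partial(C/P)\ge m$ for every minimal prime
$P$ of $C$.

(b) If $A$ is affinely separated, then
$\partial(A/P_2)=\partial(A/P_1)-1$ for all adjacent primes
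$P_1\subsetneq P_2$.
\end{proposition}
\begin{proof}
(a) Take an affiliated series $0=C_0\subset\dots\subset C_r=C$ of the
left module $C$, with primes $P_1,\dots,P_r$. Each $C_{i-1}$ is the right
annihilator of an ideal, so $C/C_{i-1}$ embeds as a right module in a
product of copies of $C$. Hence $C_i/C_{i-1}$ has right dimension at
least $m$. By (D3), $\partial(C/P_i)\ge m$. Since $P_1\cdots P_r=0$, each
minimal prime is one of the $P_i$.

(b) Put $B=A/P_1$, $P=P_2/P_1$, and $n=\partial(B)$. The right module
$Q(B)$ is $n$-pure. Let $\wt B\subseteq Q(B)$ be the module that (D2)
attaches to $B$. For $b\in B$, the module $(b\wt B+B)/B$ is an image of
$\wt B/B$, so $b\wt B\subseteq\wt B$. Thus
$\fc=\{b\in B\mid b\wt B\subseteq B\}$ is an ideal. It is nonzero because
$\wt B$ is finitely generated.

Write $1=\sum a_is_i$ with $a_i\in P\fc$ and $s_i\in\Sigma(B)$. The right
module $M=(\wt B+\sum s_iB)/\wt B$ has a nonzero annihilator $J$, and
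\[
J\subseteq\sum a_is_iJ\subseteq P\fc\wt B\subseteq P.
\]
By the maximality of $\wt B$, every nonzero submodule of $M$ has
dimension at least $n-1$. The same holds for $B/J$, which embeds in a
product of copies of $M$. The prime $P$ has height one, so it is minimal
over $J$. By (a) and (D1), $\partial(B/P)=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:triang}]
For $i<j$ we have a relation $x_jx_i=\lambda x_ix_j+ux_j+v$, with
$\lambda\in\KK^*$, $u\in\KK\langle x_1,\dots,x_{i-1}\rangle$, and
$v\in\KK\langle x_1,\dots,x_{j-1}\rangle$. Give $x_1,\dots,x_N$ positive
degrees that increase fast enough. The associated graded algebra of the
resulting filtration is a factor of a quantum affine space. So it is
noetherian and connected graded, and it has enough normal elements. By
\cite[Corollary 6.9]{YZ}, an algebra with such a filtration has an
Auslander dualizing complex whose canonical dimension is $\GKdim$. Hence
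$\partial=\GKdim$ satisfies (D1) and (D2)
\cite[Theorems 2.10 and 2.19]{YZ}. It satisfies (D3) by
\cite[Corollary 5.4]{KL}. Now apply Corollary \ref{c:tower} and
Proposition \ref{p:crit} (b).
\end{proof}

\subsection{}\label{4.3}
Let $A$ be an admissible iterated Ore extension of $\kk$ in $N$
variables. For adjacent primes $P_1\subsetneq P_2$, Theorem \ref{t:alt}
(a) asserts that
\begin{equation}\label{adj}
\hgt(\fp_2/\fp_1)+g(P_1)-g(P_2)=1.
\end{equation}
We prove this first for fields and then for complete local domains. We
use Ekstr\"om's theorem that Ore extensions of Auslander--Gorenstein
rings are Auslander--Gorenstein \cite[Theorem 4.2]{E}.

\begin{lemma}\label{l:field}
If $\kk$ is a field, then $-j$ satisfies (D1)--(D3), and
$j(A/P)=N-\GKdim A/P$ for all primes $P$. Moreover \eqref{adj} holds.
\end{lemma}
\begin{proof}
By \cite{LWW}, $A$ is twisted Calabi--Yau of dimension $N$. That is, $A$
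has a finite resolution by finitely generated projective $A^e$-modules,
and $\Ext^i_{A^e}(A,A^e)$ vanishes for $i\ne N$ and is a twist of $A$ by
an automorphism for $i=N$. It follows that, for each right module $E$,
the space $\Ext^i_{A^e}(A,A\otimes E)$ vanishes for $i\ne N$ and is
isomorphic to $E$ for $i=N$. For a finite bimodule $M$, the spectral
sequence
\[
\Ext^p_{A^e}\big(A,A\otimes\Ext^i_A(M_A,A)\big)
\Longrightarrow\Ext^{p+i}_{A^e}(M,A\otimes A)
\]
therefore gives $\Ext^i_A(M_A,A)\cong\Ext^{N+i}_{A^e}(M,A\otimes A)$. The
same holds for ${}_AM$, which proves (D3). By Corollary \ref{c:tower} and
Proposition \ref{p:crit} (b), adjacent primes have grades that differ by
one. So $\hgt P=j(A/P)$. By \eqref{GK} and \cite[Proposition 3.15]{KL},
$\GKdim A/P\le N-\hgt P$.

It remains to show that $j(A/L)+\GKdim A/L\ge N$ for every proper ideal
$L$. Write $A=R[x;\sig,\de]$. Let $\fl_0\subseteq\fl_1\subseteq\cdots$ be
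the ideals of leading coefficients of $L$ in each degree, and
$\fl_\infty$ their union. Over $T=R[x;\sig]$, the associated graded module
of $A/L$ maps onto $(R/\fl_\infty)\otimes_RT$. The kernel has a finite
series whose factors are killed by $x$ and are twists of the $R$-modules
$\fl_\infty/\fl_i$. Passing to the associated graded module cannot raise
the grade, so
\[
j_A(A/L)\ge\min\{j_R(R/\fl_\infty),\ j_R(R/\fl_0)+1\}.
\]
For a generating subspace $V\ni1$ of $R$, the image of
$\sum_{i\le n}V^nx^i$ in $A/L$ has dimension at least $n+1$ times that of
the image of $V^n$ in $R/\fl_\infty$. Hence
\[
\GKdim A/L\ge\max\{\GKdim R/\fl_\infty+1,\ \GKdim R/\fl_0\}.
\]
The terms involving $\fl_\infty$ are omitted if $\fl_\infty=R$. Induction
on $N$ completes the proof.
\end{proof}

\begin{lemma}\label{l:complete}
Formula \eqref{adj} holds if $\kk$ is a Gorenstein local ring or a
complete local domain.
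\end{lemma}
\begin{proof}
Let $\kk$ be Gorenstein local, so that $A$ is Auslander--Gorenstein. We
claim that, on either side,
\begin{equation}\label{grade}
j(A/P)=\hgt\fp+N-g(P),\qquad P\in\Spec A,\quad\fp=P\cap\kk.
\end{equation}
Let $B=A/P$ and $c\in\kk\setminus\fp$. Then $j(B/cB)>j(B)$ by (D1), so
$c$ acts injectively on $\Ext_A^{j(B)}(B,A)$. We may therefore localize
at $\fp$. Since $A$ is free over $\kk$, we then have
\[
\Ext^i_A(A/\fp A,A)\cong\Ext^i_\kk(\kappa(\fp),\kk)\otimes_\kk A.
\]
This is $A/\fp A$ for $i=\hgt\fp$, and zero otherwise. By change of
rings, $j_A(B)=\hgt\fp+j_{A/\fp A}(B)$. Lemma \ref{l:field} now gives
\eqref{grade}.

Suppose that a bimodule subquotient of $A$ is a bond between $A/P$ and
$A/P'$. Then $P$ and $P'$ have the same contraction $\fp$, and localizing
at $\fp$ shows that $g(P)=g(P')$. So (D3) follows from \eqref{grade} and
\S\ref{2.2}. In a Gorenstein local ring
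$\hgt\fp_2-\hgt\fp_1=\hgt(\fp_2/\fp_1)$. Thus Corollary \ref{c:tower} and
Proposition \ref{p:crit} (b) give \eqref{adj}.

Now let $\kk$ be a complete local domain that is not a field. Kawasaki
\cite[Theorem 1.1]{Ka} proved that an unmixed local ring of positive
dimension with Cohen--Macaulay formal fibers has an ideal whose Rees
algebra is Cohen--Macaulay. This applies to $\kk$. Let $\kk'$ be the
localization of such a Rees algebra at its maximal graded ideal. It is a
factor of a regular local ring, so it has a canonical module $\omega$.
The trivial extension $\kk''=\kk'\ltimes\omega$ is a Gorenstein local
ring \cite[Theorem 3.3.6 and its proof]{BH}. It is a $\kk$-algebra with a
retraction onto $\kk$. Hence $A$ is a factor of $A\otimes_\kk\kk''$, and
\eqref{adj} for the latter implies \eqref{adj} for $A$.
\end{proof}

\subsection{}\label{4.4}
We need two theorems of Ratliff \cite[Theorem 31.7 and its
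corollaries]{Ma}. If $\kk$ is a universally catenary local domain, then
$\dim\wh\kk/\fp=\dim\kk$ for every minimal prime $\fp$ of the completion
$\wh\kk$. A noetherian ring $\kk$ is universally catenary if $\kk[t]$ is
catenary. We also use two facts on noetherian rings. A prime minimal over
a central element has height at most one \cite[Theorem 4.1.11]{MR}. A
minimal prime contains no central regular element, as one sees by
inverting that element.

\begin{proof}[Proof of Theorem \ref{t:alt}]
(a) Since $\kk$ is catenary, the expression \eqref{alt} is additive along
chains. So it suffices to prove \eqref{adj}. After factoring out $\fp_1$
and localizing at $\fp_2$, we may assume that $\kk$ is a local domain
with maximal ideal $\fp_2$ and that $\fp_1=0$. By Lemma \ref{l:field} we
may assume that $\fp_2$ contains an element $c\ne0$. Let $F$ be the
fraction field of $\kk$, and put $B=A/P_1$ and $B_F=B\otimes_\kk F$.

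Let $A'=A\otimes_\kk\wh\kk$ and $P_2'=P_2A'$. Then $A'/P_2'=A/P_2$, so
$P_2'$ is prime and $g(P_2')=g(P_2)$. Choose a prime $P_1'\subseteq P_2'$
minimal over $P_1A'$. By flatness, the nonzero elements of $\kk$ are
regular in $B\otimes_\kk\wh\kk$. Hence $P_1'\cap\kk=0$, and
$c\notin P_1'$. A prime between $P_1'+cA'$ and $P_2'$ contracts to a
prime of $A$, which must be $P_2$; so it equals $P_2'$. Thus $P_1'$ and
$P_2'$ are adjacent.

Let $\fp'$ be a minimal prime of $\wh\kk$ contained in $P_1'$. Then
$P_1'$ determines a minimal prime of $B_F\otimes_\kk(\wh\kk/\fp')$, and
this ring is torsion free over $\wh\kk/\fp'$. Therefore
$P_1'\cap\wh\kk=\fp'$, and $P_1'$ determines a minimal prime of
$B_F\otimes_F\kappa(\fp')$. The module $B_F$ is pure over
$A\otimes_\kk F$. Over an Auslander--Gorenstein ring $T$, a finitely
generated module $M$ is pure if and only if
$\Ext_T^i(\Ext_T^i(M,T),T)=0$ for all $i\ne j(M)$ \cite[\S1]{Bj}. So
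$B_F\otimes_F\kappa(\fp')$ is pure of the same grade. Proposition
\ref{p:crit} (a) and Lemma \ref{l:field} give $g(P_1')=g(P_1)$. Lemma
\ref{l:complete}, applied over $\wh\kk/\fp'$, yields
\[
\dim\wh\kk/\fp'+g(P_1)-g(P_2)=1.
\]
By Ratliff's first theorem this is \eqref{adj}.

(b) One implication is part (a) for $A[t]$. Conversely, $A[t]$ is an
iterated Ore extension of $\kk[t]$, so each prime $\fp$ of $\kk[t]$
generates a prime $\fp A[t]$. Let $\fp\subsetneq\fp'$ be adjacent and
$c\in\fp'\setminus\fp$. Then $\fp'A[t]$ is minimal over
$\fp A[t]+cA[t]$, so the two extended primes are adjacent. Thus, if
$A[t]$ is catenary, so is $\kk[t]$, and Ratliff's second theorem applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum Schubert cells, Nichols algebras, and examples}

\subsection{}\label{5.1}
Let $A$ be a $\kk$-algebra graded by an abelian group and generated by
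homogeneous elements $x_1,\dots,x_N$ of degrees $\beta_1,\dots,\beta_N$.
Suppose that there are $\kk^*$-valued characters $\chi_j$ of the group
such that
\begin{equation}\label{LS}
x_jx_i-\chi_j(\beta_i)x_ix_j\in\kk\langle x_{i+1},\dots,x_{j-1}\rangle
\quad\text{for all}\ i<j.
\end{equation}
Let $\sig_j$ act in degree $\beta$ by $\chi_j(\beta)$, and put
$\de_j(a)=x_ja-\sig_j(a)x_j$. Both maps preserve
$\kk\langle x_1,\dots,x_{j-1}\rangle$, and
$\sig_j\de_j=\chi_j(\beta_j)\de_j\sig_j$. By \eqref{Leib}, the elements
killed by a power of $\de_j$ form a subalgebra. By \eqref{LS} and
descending induction, it contains $x_{j-1},\dots,x_1$. So $A$ is an
admissible tower, and over a field it satisfies the hypotheses of Theorem
\ref{t:triang}. If the ordered monomials in the $x_i$ form a $\kk$-basis,
then $A$ is an admissible iterated Ore extension.

Now let $\fg$ be a symmetrizable Kac--Moody algebra and $w$ an element of
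its Weyl group, of length $N$. The dual canonical form of the quantum
Schubert cell algebra is an algebra over $\Zset[v^{\pm1}]$, graded by the
root lattice. It has a basis of ordered monomials in rescaled Lusztig
root vectors $x_1,\dots,x_N$, and these satisfy the
Levendorskii--Soibelman relations over $\Zset[v^{\pm1}]$; see
\cite{Ki,GY}. The relations have the form \eqref{LS}, where
$\chi_j(\beta)=v^{\pm\langle\beta_j,\beta\rangle}$ and the sign depends
on conventions.

Let $q\in\kk^*$, and let $\pb$ be a normalized $\kk^*$-valued 2-cocycle
on the root lattice. Denote by $\UU^w_{q,\pb}(\kk)$ the algebra obtained
by the base change $v\mapsto q$, followed by the twist by $\pb$. The
twist multiplies $\chi_j(\beta)$ by the character
$\pb(\beta_j,\beta)\pb(\beta,\beta_j)^{-1}$. Hence $\UU^w_{q,\pb}(\kk)$
is an admissible iterated Ore extension. The algebras of \cite{Y} are
those for which $\fg$ is finite dimensional and simple, $\kk$ is a field,
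and $q$ is not a root of unity.

\begin{theorem}\label{t:Schubert}
Let $\kk$ be a commutative noetherian ring, $\fg$ a symmetrizable
Kac--Moody algebra, and $w\ne1$. For all $q$ and $\pb$, the algebra
$A=\UU^w_{q,\pb}(\kk)$ is affinely separated and satisfies the strong
second layer condition. Moreover the following are equivalent:

(i) $\kk$ is universally catenary;

(ii) $A$ is catenary;

(iii) every saturated chain of prime ideals of $A$ has the length
\eqref{alt}.
\end{theorem}
\begin{proof}
The first assertion is Corollary \ref{c:tower}. Theorem \ref{t:alt} (a)
shows that (i) implies (iii), and clearly (iii) implies (ii). The
relations \eqref{LS} present $A$, and for degree reasons their right hand
sides have no constant terms. Setting $x_2=\dots=x_N=0$ therefore maps
$A$ onto the polynomial ring $\kk[x_1]$. So (ii) implies that $\kk[x_1]$
is catenary, and (i) follows from Ratliff's theorem.
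\end{proof}

In particular the theorem applies to the universal algebra, whose base
ring is a Laurent polynomial ring over $\Zset$ in $q$ and the twisting
parameters.

\begin{corollary}
(a) Let $\kk$ be universally catenary, and let $\fg$ be a Lie algebra
over $\kk$ with a basis $x_1,\dots,x_N$ such that
$[x_j,x_i]\in\sum_{l<j}\kk x_l$ for $i<j$. Then $U(\fg)$ is catenary, with
chain lengths \eqref{alt}.

(b) Over a field, every Nichols algebra of diagonal type with a finite
root system is catenary, and its prime factors satisfy Tauvel's height
formula.
\end{corollary}
\begin{proof}
Part (a) is Theorem \ref{t:alt} with $\sig_j=1$ and
$\de_j=\operatorname{ad}x_j$. In (b), the root vectors generate the
algebra and satisfy relations of the form \eqref{LS} by \cite[\S4]{HY}.
So Theorem \ref{t:triang} applies.
\end{proof}

Theorem \ref{t:triang} also recovers Lenagan's theorem \cite{Len}. A
solvable Lie superalgebra has a complete flag of graded subalgebras, each
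an ideal in the next. For an odd generator one takes $\sig_j$ to be the
parity automorphism and $q_j=-1$.

\subsection{}\label{5.2}
We finish by examining the hypotheses. Local finiteness cannot be omitted
from Theorem \ref{t:alt}, because Bell and Sigurdsson \cite{BS} found a
derivation $\de$ of a commutative polynomial algebra $R$ for which
$R[x;\de]$ is not catenary. The relation $\sig\de=q\de\sig$ cannot be
omitted either, for a familiar reason.

\begin{example}
Let $\kk=\Cset[t]$, and let $A$ have generators $h,e,f$ and relations
$[h,e]=2te$, $[h,f]=-2tf$, $[e,f]=th$. It is an iterated Ore extension in
the order $h,e,f$, and all its automorphisms and skew derivations are
locally finite. The prime $(h,e,f)$ has height two, since it corresponds
to the augmentation ideal of $U(\mathfrak{sl}_2(\Cset(t)))$. So there is
a saturated chain of length three from $0$ to $(t,h,e,f)$. Since $A/(t)$
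is a commutative polynomial ring in three variables, there is also a
chain of length four.
\end{example}

The last example shows that normal separation cannot replace affine
separation in Theorem \ref{t:perm}.

\begin{example}\label{e:normal}
Let $T=\KK\langle a,b\rangle/(ab-qba)$, where $q$ is not a root of unity.
Let $B\subseteq M_2(T)$ be generated by the scalar matrices $b,a$ and by
\[
f=E_{21},\qquad e=aE_{12},\qquad x=(1+b)E_{12}.
\]
The element $f$ commutes with $a$ and $b$, and
\begin{gather*}
eb=qbe,\qquad ea=ae,\qquad ef+fe=a,\\
xb=bx,\qquad xa-ax=(1-q)be,\qquad xf+fx=1+b,\qquad xe+ex=0.
\end{gather*}
In the order $b,a,f,e,x$, this is a tower as in Theorem \ref{t:triang},
with diagonal automorphisms and locally nilpotent skew derivations. In
the last two steps $q_j=-1$, and $\sig_j$ is conjugation by
$\operatorname{diag}(a,-a)$ and by $\operatorname{diag}(1,-1)$,
respectively.

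The algebra $B$ contains $P=aM_2(T)$ and $(1+b)M_2(T)$. It follows that
$0$ and $P$ are prime ideals of $B$, and that $B/bB\cong M_2(\KK[a])$.
Grade $B$ by the degree in $a$. Then $P$ is the part of positive degree,
and $vb=q^nbv$ for $v$ of degree $n$. There is exactly one algebra
homomorphism $B\to\KK$: it kills the nilpotent elements $e,f,x$, and
hence also $a$ and $1+b$. Let $\fm$ be its kernel.

Suppose that $P$ contains a nonzero normal element $u$ of $B$. After
dividing by a power of $b$, we may assume that $u\notin bB$. Then $u$ is
regular modulo the prime ideal $bB$, so $I=uB$ satisfies
$Ib=I\cap bB=bI$. Since $q$ is not a root of unity, $I$ is graded. The
bimodule $I/I\fm$ is one-dimensional, so $b$ acts on it by $-1$ on both
sides. A homogeneous $v\in I\setminus I\fm$ has degree $n\ge1$, and
$vb=q^nbv$ gives $q^n=1$. This is a contradiction. Thus $B$ is affinely
separated and catenary, but it is not normally separated.
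\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BS} A. D. Bell and G. Sigurdsson, \emph{Catenarity and
Gelfand--Kirillov dimension in Ore extensions}, J. Algebra \textbf{127}
(1989), 409--425.

\bibitem{Bj} J.-E. Bj\"ork, \emph{The Auslander condition on noetherian
rings}, Lecture Notes in Math. 1404, Springer, 1989, 137--173.

\bibitem{BGL} K. A. Brown, K. R. Goodearl, and T. H. Lenagan, \emph{Prime
ideals in differential operator rings. Catenarity}, Trans. Amer. Math.
Soc. \textbf{317} (1990), 749--772.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings},
Cambridge Univ. Press, 1993.

\bibitem{Ca} G. Cauchon, \emph{Effacement des d\'erivations et spectres
premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003),
476--518.

\bibitem{Ca2} G. Cauchon, \emph{Spectre premier de $O_q(M_n(k))$: image
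canonique et s\'eparation normale}, J. Algebra \textbf{260} (2003),
519--569.

\bibitem{E} E. K. Ekstr\"om, \emph{The Auslander condition on graded and
filtered noetherian rings}, Lecture Notes in Math. 1404, Springer, 1989,
220--245.

\bibitem{Ga} O. Gabber, \emph{Equidimensionalit\'e de la vari\'et\'e
caract\'eristique}, notes by T. Levasseur, Universit\'e Paris VI, 1982.

\bibitem{G1} K. R. Goodearl, \emph{Prime ideals in skew polynomial rings
and quantized Weyl algebras}, J. Algebra \textbf{150} (1992), 324--377.

\bibitem{G2} K. R. Goodearl, \emph{Prime spectra of quantized coordinate
rings}, in: Interactions between ring theory and representations of
algebras, Dekker, 2000, 205--237.

\bibitem{GLa} K. R. Goodearl and S. Launois, \emph{Catenarity in quantum
nilpotent algebras}, Proc. Amer. Math. Soc. Ser. B \textbf{7} (2020),
202--214.

\bibitem{GLL} K. R. Goodearl, S. Launois, and T. H. Lenagan,
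\emph{Tauvel's height formula for quantum nilpotent algebras}, Comm.
Algebra \textbf{47} (2019); arXiv:1805.06590.

\bibitem{GLen} K. R. Goodearl and T. H. Lenagan, \emph{Catenarity in
quantum algebras}, J. Pure Appl. Algebra \textbf{111} (1996), 123--142.

\bibitem{GLet} K. R. Goodearl and E. S. Letzter, \emph{Prime ideals in
skew and $q$-skew polynomial rings}, Mem. Amer. Math. Soc. \textbf{109}
(1994), no. 521.

\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An
introduction to noncommutative noetherian rings}, 2nd ed., Cambridge
Univ. Press, 2004.

\bibitem{GY} K. R. Goodearl and M. T. Yakimov, \emph{Integral quantum
cluster structures}, Duke Math. J. \textbf{170} (2021), 1137--1200.

\bibitem{HY} I. Heckenberger and H. Yamane, \emph{Drinfel'd doubles and
Shapovalov determinants}, Rev. Un. Mat. Argentina \textbf{51} (2010),
107--146.

\bibitem{Ka} T. Kawasaki, \emph{On arithmetic Macaulayfication of
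noetherian rings}, Trans. Amer. Math. Soc. \textbf{354} (2002), 123--149.

\bibitem{Ki} Y. Kimura, \emph{Quantum unipotent subgroup and dual
canonical basis}, Kyoto J. Math. \textbf{52} (2012), 277--331.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and
Gelfand--Kirillov dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem{Len} T. H. Lenagan, \emph{Enveloping algebras of solvable Lie
superalgebras are catenary}, Contemp. Math. \textbf{130} (1992),
231--236.

\bibitem{Lev} T. Levasseur, \emph{Some properties of non-commutative
regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem{LWW} L.-Y. Liu, S.-Q. Wang, and Q.-S. Wu, \emph{Twisted
Calabi--Yau property of Ore extensions}, J. Noncommut. Geom. \textbf{8}
(2014), 587--609.

\bibitem{Lo} M. Lorenz, \emph{Algebraic group actions on noncommutative
spectra}, Transform. Groups \textbf{14} (2009), 649--675.

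\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge
Univ. Press, 1986.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative
noetherian rings}, revised ed., Amer. Math. Soc., 2001.

\bibitem{MS} S. Montgomery and L. W. Small, \emph{Fixed rings of
noetherian rings}, Bull. London Math. Soc. \textbf{13} (1981), 33--38.

\bibitem{St} B. Stenstr\"om, \emph{Rings of quotients}, Springer, 1975.

\bibitem{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra
\textbf{20} (1972), 250--270.

\bibitem{Y} M. Yakimov, \emph{Spectra and catenarity of multiparameter
quantum Schubert cells}, Glasgow Math. J. \textbf{55A} (2013), 169--194;
arXiv:1112.2235.

\bibitem{YZ} A. Yekutieli and J. J. Zhang, \emph{Rings with Auslander
dualizing complexes}, J. Algebra \textbf{213} (1999), 1--51.

\end{thebibliography}
\end{document}
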